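\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmks}[lma]{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\andSep}{\quad\text{ and }\quad}
\newcommand{\ca}{$C^*$-algebra}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\title[Generic generators from two commutators]{Generic generators from two commutators in $\mathcal{Z}$-stable $C^*$-algebras of real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 46L85.}

\begin{document}

\begin{abstract}
We give a short proof of Thiel's theorem that separable, $\JS$-stable \ca{s} of real rank zero have generator rank one, so that their generators form a dense $G_\delta$-set.

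The proof recovers one projection at a time by taking two commutators, and then applies Baire's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Which \ca{s} are generated by one element?
Olsen and Zame showed that this holds for the tensor product of a unital, separable \ca{} with a UHF-algebra (\cite{OlsZam76}), and Thiel and Winter proved it for every unital, separable \ca{} that is $\JS$-stable, meaning that it is isomorphic to its tensor product with the Jiang-Su algebra $\JS$ (\cite[Theorem~3.8]{ThiWin14}).
On the other hand, Elliott, Li and Niu recently found a simple, separable \ca{} that has no single generator (\cite{EllLiNiu26a}).

A stronger requirement is that generators be dense.
This is measured by the generator rank of \cite{Thi21}.
Thiel proved that separable, $\JS$-stable \ca{s} of real rank zero have generator rank one (\cite[Theorem~5.3]{Thi22}).
His proof first bounds the generator rank by $8$, using permanence results for ideals, extensions and inductive limits.
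It then lowers the bound seven times, by a fiberwise analysis of matrices over a dimension-drop algebra.

Density of generators has since been established for simple, separable, tracially AF algebras by Bouwen, Castillejos and Curda (\cite{BouCasCur26}), and for a class of pure \ca{s} of real rank zero and stable rank one by Elliott, Li and Niu (\cite[Theorem~10.4]{EllLiNiu26b}).
The latter authors deduce density in a unital, separable \ca{} of real rank zero from single generation of all its corners, using that generators of the off-diagonal corners as bimodules are dense; see \cite[Section~10]{EllLiNiu26b}.
Together with the Thiel-Winter theorem, this provides a second route to the unital case of Thiel's result.
That route inherits the proof in \cite{ThiWin14}, which also lowers a finite bound step by step, and which relies on the factorial Stone-Weierstra{\ss} theorem.

In this paper, we prove Thiel's theorem directly; see Theorem~\ref{prp:main}.
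We use no earlier result on generators.
Apart from Baire's theorem, the only inputs are the basic facts about real rank zero and about $\JS$ that are listed in Section~\ref{sec:prelim}.
The argument covers nonunital and nonseparable algebras as well.

The plan is the following.
Projections span a dense subspace of a \ca{} $A$ of real rank zero.
By Baire's theorem, it is therefore enough to perturb a pair $a,b$ of self-adjoint elements so that it approximately generates \emph{one} prescribed projection $p$.
If $A$ is $\JS$-stable, the perturbation may be carried out in $A\otimes\JS$.
We may assume that $A$ is unital and that $a$ has finite spectrum, and we take
\[
x := a\otimes 1+\delta\,1\otimes h, \andSep
y := b\otimes 1+\delta\,p\otimes k,
\]
for a small $\delta>0$ and self-adjoint elements $h,k\in\JS$.
Then $1\otimes h$ is a function of~$x$.
Taking commutators with $1\otimes h$ removes $b$ from $y$, and shows that $C^*(x,y)$ contains $p\otimes[h,k]$ and $p\otimes[h,[h,k]]$.
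In Lemma~\ref{prp:pair}, we choose $h$ and $k$, once and for all, such that the squared absolute values of these two commutators have an invertible sum.
This forces $p\otimes 1\in C^*(x,y)$.

Several of these steps have precedents.
The passage to $A\otimes\JS$ is that of \cite[Lemma~4.1]{Thi22}.
Splitting a finite spectrum with a small element of the second tensor factor is the device of \cite[Proposition~4.2]{Thi22}, which in turn builds on \cite{OlsZam76}.
The category argument is a form of the approximation argument in \cite[Section~2]{Thi21}, credited there to joint work with Strung, Tikuisis, Orovitz and White.
What we add is the reduction to a single projection and its recovery from two commutators.
As a result, we never have to generate matrix units, fibers or corners.

\subsection*{Notation}

The self-adjoint part of a \ca{} $A$ is $A_\sa$, and its minimal unitization is $\widetilde{A}$.
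For $S\subseteq A$, the sub-\ca{} $C^*(S)$ is formed without adjoining a unit.
The relation $c\in_\varepsilon S$ means that $c$ has distance less than $\varepsilon$ from~$S$.
We write $[x,y]:=xy-yx$, and $\sigma(x)$ for the spectrum of $x$.

\section{The generator rank and the two hypotheses}
\label{sec:prelim}

This section contains the definition of the generator rank and all the results that we quote.

\begin{dfn}[{\cite[Definitions~2.1, 3.1]{Thi21}}]
\label{dfn:gr}
For a \ca{} $A$, let $\gr_0(A)$ be the least $n\geq 0$ such that, for all $c\in A$ and $\varepsilon>0$, the tuples $(a_0,\ldots,a_n)$ with $c\in_\varepsilon C^*(a_0,\ldots,a_n)$ are dense in $A_\sa^{n+1}$; the value is $\infty$ if there is no such~$n$.
The \emph{generator rank} of $A$ is $\gr(A):=\gr_0(\widetilde{A})$.
\end{dfn}

A \ca{} $A$ has \emph{real rank zero} if the invertible elements of $\widetilde{A}_\sa$ are dense in~$\widetilde{A}_\sa$.
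In this case, the following hold by \cite[Theorem~2.6, Corollary~2.8]{BroPed91}:
\begin{enumerate}
\item[(R1)]
The elements with finite spectrum are dense in $A_\sa$.
In particular, the projections span a dense subspace of $A$.
\item[(R2)]
Every hereditary sub-\ca{} of $A$ has real rank zero, and it has a (not necessarily increasing) approximate unit of projections.
\end{enumerate}

We need two properties of the Jiang-Su algebra:
\begin{enumerate}
\item[(Z1)]
There is a unital embedding into $\JS$ of the dimension-drop algebra
\[
Z_{2,3} := \big\{ f\in C([0,1],M_2\otimes M_3) : f(0)\in M_2\otimes 1,\ f(1)\in 1\otimes M_3 \big\};
\]
see \cite{JiaSu99} or \cite[Proposition~3.3]{RorWin10}.
\item[(Z2)]
We have $\JS\otimes\JS\cong\JS$, and every unital endomorphism of $\JS$ is a pointwise limit of inner automorphisms; see \cite[Theorems~7.6, 8.7]{JiaSu99}.
\end{enumerate}

The second property enters through its following well-known consequence.

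\begin{lma}
\label{prp:absorb}
If $A$ is a $\JS$-stable \ca, then there are ${}^*$-isomorphisms $\varphi_n\colon A\otimes\JS\to A$ with $\lim_n\varphi_n(a\otimes 1)=a$ for all $a\in A$.
\end{lma}
\begin{proof}
Fix an isomorphism $\theta\colon\JS\otimes\JS\to\JS$.
The endomorphism $z\mapsto\theta(z\otimes 1)$ is approximately inner by~(Z2).
Composing $\theta$ with suitable inner automorphisms, we thus obtain isomorphisms $\theta_n\colon\JS\otimes\JS\to\JS$ with $\theta_n(z\otimes 1)\to z$ for all $z\in\JS$.
Write $A=A_0\otimes\JS$, and set $\varphi_n:=\id_{A_0}\otimes\theta_n$.
The convergence holds on elementary tensors, and hence on all of $A$.
\end{proof}

\section{Recovering a projection}
\label{sec:projection}

The aim of this section is Lemma~\ref{prp:projection}, which encodes a projection in a small perturbation of a given pair.
We begin by constructing $h$ and $k$.
Up to normalization, the matrices involved are the usual spin matrices in dimensions two and three.

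\begin{lma}
\label{prp:pair}
There are $h,k\in\JS_\sa$ such that $u^*u+v^*v$ is invertible, where
\[
u:=[h,k], \andSep v:=[h,u].
\]
\end{lma}
\begin{proof}
By~(Z1), it suffices to find $h$ and $k$ in $Z_{2,3}$.
Set $h_2:=\diag(1,0)$ and $h_3:=\diag(2,1,0)$.
For $n=2,3$, let $s_n\in M_n$ be the matrix with ones directly above the diagonal and zeros elsewhere, and set $k_n:=s_n+s_n^*$ and $l_n:=s_n-s_n^*$.
Since $[h_n,s_n]=s_n$ and $[h_n,s_n^*]=-s_n^*$, we have
\[
[h_n,k_n]=l_n, \andSep [h_n,l_n]=k_n.
\]
Define self-adjoint elements $h,k\in Z_{2,3}$ by
\[
h(t) := (1-t)\,h_2\otimes 1+t\,1\otimes h_3, \andSep
k(t) := (1-t)\,k_2\otimes 1+t\,1\otimes k_3.
\]
The two tensor factors commute, and so
\[
u(t) = (1-t)^2\,l_2\otimes 1+t^2\,1\otimes l_3, \andSep
v(t) = (1-t)^3\,k_2\otimes 1+t^3\,1\otimes k_3.
\]
We have to show that $u(t)^*u(t)+v(t)^*v(t)$ is invertible for each $t\in[0,1]$.
For $t=1$, this matrix equals
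\[
1\otimes 2(s_3^*s_3+s_3s_3^*) = 1\otimes\diag(2,4,2).
\]

Let $t<1$.
The self-adjoint matrices $k_2$ and $il_2$ have eigenvalues $\pm 1$, while $k_3$ and $il_3$ have eigenvalues $0,\pm\sqrt{2}$.
Hence, the eigenvalues of $iu(t)$ and $v(t)$ are, respectively,
\[
\pm(1-t)^2+\mu t^2, \andSep \pm(1-t)^3+\mu t^3, \qquad\text{for } \mu\in\{0,\pm\sqrt{2}\}.
\]
If both $u(t)$ and $v(t)$ were singular, we would have $(1-t)^2=\sqrt{2}\,t^2$ and $(1-t)^3=\sqrt{2}\,t^3$.
Dividing these equations gives $1-t=t$, and then $1=\sqrt{2}$, which is absurd.
Thus, one of $u(t)$ and $v(t)$ is invertible, and hence so is $u(t)^*u(t)+v(t)^*v(t)$.
\end{proof}

\begin{lma}
\label{prp:projection}
Let $A$ be a \ca{} of real rank zero, let $a,b\in A_\sa$, let $p\in A$ be a projection, and let $\eta>0$.
Then there are $x,y\in(A\otimes\JS)_\sa$ with
\[
\|x-a\otimes 1\|<\eta, \quad \|y-b\otimes 1\|<\eta, \andSep p\otimes 1\in C^*(x,y).
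\]
\end{lma}
\begin{proof}
Since $\eta$ is arbitrary, we are free to replace $a$ and $b$ by nearby self-adjoint elements.
By~(R2), the algebra $(1-p)A(1-p)$ has an approximate unit $(r_\lambda)_\lambda$ of projections.
The projections $e_\lambda:=p+r_\lambda$ form an approximate unit of $A$, because
\[
\|(1-e_\lambda)c\|^2=\|(1-r_\lambda)(1-p)cc^*(1-p)(1-r_\lambda)\|\to 0
\]
for all $c\in A$.
We may therefore assume that $a$, $b$ and $p$ lie in a corner $e_\lambda Ae_\lambda$.
This corner has real rank zero by~(R2), so we may assume that $A$ is unital.
By~(R1), we may further assume that $a=\sum_{j=1}^m\alpha_jq_j$, with $\alpha_j\in\sigma(a)$ and with orthogonal projections $q_j$ that sum to $1$.

Let $h,k,u,v$ be as in Lemma~\ref{prp:pair}.
Choose $\delta>0$ so small that $\delta\|h\|<\eta$ and $\delta\|k\|<\eta$, and that the closed intervals of radius $\delta\|h\|$ around the points of $\sigma(a)\cup\{0\}$ are pairwise disjoint.
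Set
\[
x := a\otimes 1+\delta\,1\otimes h, \quad
y := b\otimes 1+\delta\,p\otimes k, \andSep
B:=C^*(x,y).
\]
The two norm estimates are clear, and it remains to show that $p\otimes 1\in B$.

By the choice of $\delta$, there is a continuous function $f\colon\RR\to\RR$ with $f(\alpha+s)=s$ whenever $\alpha\in\sigma(a)\cup\{0\}$ and $|s|\leq\delta\|h\|$.
Since $f(0)=0$, the algebra $B$ contains
\[
f(x)=\sum_{j=1}^m q_j\otimes f(\alpha_j+\delta h)=\delta\,1\otimes h.
\]
As $1\otimes h$ commutes with $b\otimes 1$, it follows that $B$ contains
\[
\delta^{-1}[1\otimes h,y]=p\otimes u, \andSep
[1\otimes h,p\otimes u]=p\otimes v.
\]
Hence, $p\otimes w\in B$ for the positive, invertible element $w:=u^*u+v^*v$.
We conclude that
\[
p\otimes 1=\lim_{n\to\infty}p\otimes w^{1/n}=\lim_{n\to\infty}(p\otimes w)^{1/n}\in B. \qedhere
\]
\end{proof}

\section{Deducing generator rank one}
\label{sec:main}

We now pass from one projection to countably many elements, and from there to the main result.

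\begin{prp}
\label{prp:generic}
Let $A$ be a $\JS$-stable \ca{} of real rank zero, and let $S\subseteq A$ be countable.
Then
\[
G(S):=\big\{ (a,b)\in A_\sa^2 : S\subseteq C^*(a,b) \big\}
\]
is a dense $G_\delta$-subset of $A_\sa^2$.
\end{prp}
\begin{proof}
For $c\in A$ and $\varepsilon>0$, set
\[
U(c,\varepsilon):=\big\{ (a,b)\in A_\sa^2 : c\in_\varepsilon C^*(a,b) \big\}.
\]
A pair $(a,b)$ lies in this set precisely when $\|c-Q(a,b)\|<\varepsilon$ for some noncommutative polynomial $Q$ without constant term.
Thus, $U(c,\varepsilon)$ is open, and
\[
G(S)=\bigcap_{c\in S}\bigcap_{m\geq 1}U(c,\tfrac{1}{m})
\]
is a $G_\delta$-set.

\emph{Claim: If $p\in A$ is a projection, then $U(p,\varepsilon)$ is dense.}
Given $a,b\in A_\sa$ and $\eta>0$, take $x$ and $y$ from Lemma~\ref{prp:projection}, and take $(\varphi_n)_n$ from Lemma~\ref{prp:absorb}.
For large~$n$, we have
\[
\|\varphi_n(x)-a\|<2\eta, \quad
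\|\varphi_n(y)-b\|<2\eta, \andSep
\|\varphi_n(p\otimes 1)-p\|<\varepsilon.
\]
Since $\varphi_n(p\otimes 1)\in C^*(\varphi_n(x),\varphi_n(y))$, the pair $(\varphi_n(x),\varphi_n(y))$ belongs to $U(p,\varepsilon)$.
The claim follows.

By~(R1), there is a countable set $P$ of projections whose closed linear span contains~$S$.
By the claim and Baire's theorem, $G(P)$ is dense in the Banach space~$A_\sa^2$.
Since $G(P)\subseteq G(S)$, so is $G(S)$.
\end{proof}

\begin{thm}
\label{prp:main}
Every nonzero, $\JS$-stable \ca{} $A$ of real rank zero satisfies $\gr(A)=1$.
If $A$ is also separable, then the elements that generate $A$ form a dense $G_\delta$-subset of $A$.
\end{thm}
\begin{proof}
For the second statement, apply Proposition~\ref{prp:generic} to a countable, dense subset $S\subseteq A$.
The homeomorphism $A_\sa^2\to A$, $(a,b)\mapsto a+ib$, maps $G(S)$ onto the set of generators, since $C^*(a+ib)=C^*(a,b)$.

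Applying Proposition~\ref{prp:generic} to singletons gives $\gr_0(A)\leq 1$.
If $A$ is unital, this says that $\gr(A)\leq 1$.
If $A$ is nonunital, consider $a+\alpha 1,b+\beta 1\in\widetilde{A}_\sa$ and $c+\gamma 1\in\widetilde{A}$, with $a,b,c\in A$.
By the definition of real rank zero, an arbitrarily small perturbation makes $a+\alpha 1$ invertible.
Invertibility is an open condition, so by Proposition~\ref{prp:generic} we can preserve it while perturbing $(a,b)$ slightly to achieve $c\in C^*(a,b)$.
Then $C^*(a+\alpha 1,b+\beta 1)$ contains $1$, hence $a$ and $b$, and hence $c+\gamma 1$.
Thus, $\gr(A)\leq 1$ in this case as well.

Finally, suppose that $\gr(A)=0$.
Given $a\in A_\sa$ and $c\in A$, there are then $a'\in\widetilde{A}_\sa$ and $c'\in C^*(a')$ arbitrarily close to $a$ and $c$.
Since $[a',c']=0$, we get $[a,c]=0$.
Hence, $A$ is commutative, which is impossible since $A\cong A\otimes\JS$ and $A\neq 0$.
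\end{proof}

\begin{rmks}
(1)
The nonseparable case of Theorem~\ref{prp:main} is indicated in \cite[Remark~5.4]{Thi22}, by a reduction to separable subalgebras.
The applications to Kirchberg algebras and to classifiable, simple, nuclear \ca{s} in \cite[Section~5]{Thi22} use only the statement of the theorem, so they can be based on the proof given here.

(2)
One commutator would not suffice in Lemma~\ref{prp:pair}.
For $h,k\in\JS_\sa$, the self-adjoint element $i[h,k]$ has trace zero, and its spectrum is connected because $\JS$ has no nontrivial projections.
Therefore, $[h,k]$ is never invertible.

(3)
Thiel asks at the end of \cite{Thi22} whether real rank zero can be omitted for unital, separable, simple, $\JS$-stable \ca{s}.
Our argument does not answer this, since it needs the gaps in $\sigma(a)$ to extract $1\otimes h$ from $x$, as well as enough projections to generate $A$.
\end{rmks}

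\end{document}
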